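\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\tS}{\widetilde S}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[A Short Proof of the Rectangularity Transition]{Average Singular Values of Real Gaussian Matrices: A Short Proof of the Rectangularity Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hutn\'ik proved that the normalized half moment of the Laguerre orthogonal
ensemble increases with the dimension at shape $\lambda=0$, decreases at every
shape $\lambda\ge1$, and changes direction exactly once in between. We give a
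short proof with the same constants. The dependence on the shape is controlled
by two deterministic monotonicity properties of the trace norm of a bidiagonal
matrix. At shapes $0$ and $1$ the means satisfy exact identities, which reduce
the rectangular case to the triangle inequality and the square case to the
convexity of one sequence. No dimension needs separate treatment. We also give
a condensed derivation of the two-term asymptotics around
$\lambda_*=1-\pi/4$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and the problem}
For real $\lambda\ge0$, let $0<x_1<\dots<x_N$ have density proportional to
\begin{equation}\label{eq:LOE}
 \prod_i x_i^{(\lambda-1)/2}\e^{-x_i/2}\prod_{i<j}(x_j-x_i),
\end{equation}
and put
\[
 M_N(\lambda):=\E\sum_i\sqrt{x_i},\qquad
 \alpha_N(\lambda):=\frac{M_N(\lambda)}{N^{3/2}},\qquad
 \Delta_N:=\alpha_N-\alpha_{N+1}.
\]
For integer $\lambda$, the number $M_N(\lambda)$ is the mean trace norm
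$\E\|X\|_*$ of an $N\times(N+\lambda)$ standard real Gaussian matrix $X$.
The sequence $\alpha_N(\lambda)$ tends to $\alpha_\infty:=8/(3\pi)$, and the
problem is to decide in which direction it moves. Bandeira, Kennedy and
Singer~\cite{BKS} conjectured that it increases when $\lambda=0$.
Hutn\'ik~\cite{HII} proved this and described the dependence on $\lambda$.
We reprove his four theorems and their corollary.

\subsection{The two endpoints}
Square and rectangular matrices behave in opposite ways.

\begin{theorem}[Square case]\label{thm:square}
For all $N\ge1$,
\[
 \alpha_{N+1}(0)-\alpha_N(0)>\frac1{160N^2}.
\]
Hence $\alpha_N(0)$ increases strictly to $\alpha_\infty$.
\end{theorem}

\begin{theorem}[Rectangular case]\label{thm:rect}
For all $N\ge1$ and all real $\lambda\ge1$,
\[
 M_{N+1}(\lambda)\le\Bigl(1+\frac3{2N}\Bigr)M_N(\lambda).
\]
Hence $\alpha_N(\lambda)$ decreases strictly to $\alpha_\infty$.
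\end{theorem}

\subsection{The transition}
The direction changes only once, and for large $N$ it does so near
$\lambda_*:=1-\pi/4$.

\begin{theorem}[Monotonicity in the shape]\label{thm:shape}
For all $N\ge1$ and $\lambda\ge0$, we have
$\partial_\lambda\Delta_N(\lambda)>0$.
\end{theorem}

\begin{theorem}[Two-term asymptotics]\label{thm:asymp}
Uniformly for $\lambda$ in a bounded subset of $[0,\infty)$,
\begin{align}
 \Delta_N(\lambda)&=\frac{2(\lambda-\lambda_*)}{\pi N^2}
 +\frac{3-4\lambda^2}{8\pi}\frac{\log N}{N^3}+O(N^{-3}),\label{eq:dec}\\
 \alpha_N(\lambda)-\alpha_\infty&=\frac{2(\lambda-\lambda_*)}{\pi N}
 +\frac{3-4\lambda^2}{16\pi}\frac{\log N}{N^2}+O(N^{-2}).\label{eq:lev}
\end{align}
In particular, both quantities are eventually negative if
$\lambda<\lambda_*$ and eventually positive if $\lambda\ge\lambda_*$.
\end{theorem}

\begin{corollary}[The two crossings]\label{cor:cross}
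For each $N\ge1$, the functions $\Delta_N$ and $\alpha_N-\alpha_\infty$ have
unique zeros $\lambda_N^{\rm dec}$ and $\lambda_N^{\rm lev}$ on $[0,\infty)$.
These are simple, lie in $(0,1)$, and satisfy
\begin{align*}
 \lambda_N^{\rm dec}&=\lambda_*-\frac{3-4\lambda_*^2}{16}\frac{\log N}N+O(N^{-1}),\\
 \lambda_N^{\rm lev}&=\lambda_*-\frac{3-4\lambda_*^2}{32}\frac{\log N}N+O(N^{-1}).
\end{align*}
In particular, $\lambda_N^{\rm dec}<\lambda_N^{\rm lev}<\lambda_*$ for large $N$.
\end{corollary}

Two of these statements are slightly stronger than in \cite{HII}. There,
Theorem~\ref{thm:rect} has the larger factor $(1+1/N)^{3/2}$, and
Theorem~\ref{thm:shape} is restricted to $\lambda\le1$.

\subsection{Idea of the proof and earlier work}
The proof in \cite{HII} writes the real mean as the complex mean minus an
infinite series. It estimates how the terms vary with $N$ and $\lambda$,
compares the result with complex estimates from \cite{AP,HI}, and handles the
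smallest dimensions separately.

Our proofs of Theorems~\ref{thm:square}--\ref{thm:shape} use neither that
series nor those estimates. In the bidiagonal model of
Dumitriu--Edelman~\cite{DE}, raising $\lambda$ increases the diagonal entries
and changes nothing else. From this we deduce that
$M_{N+1}-(1+\frac3{2N})M_N$ is nonincreasing in $\lambda$. This gives
Theorem~\ref{thm:shape} and leaves only the shapes $0$ and $1$. For those we
prove the identity
\[
 2N\bigl(M_{N+1}(1)-M_N(1)\bigr)=2M_N(1)+M_{N+1}(0)-\E\chi_{N+1}.
\]
Deleting a row of a square matrix shows that the right side is at most
$3M_N(1)$, which is Theorem~\ref{thm:rect}. A companion identity leads to the
convexity of $M_N(0)/\E\chi_N$ in $N$, and thus to Theorem~\ref{thm:square}.

The bidiagonal argument borrows Coulson's integral formula~\cite{Coulson},
its combination with matchings from the theory of graph energy~\cite{Gutman},
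and the monomer--dimer recursion~\cite{HL}. Comparison arguments based on the
complex recurrence \eqref{eq:Qrec} appear in \cite{AP,BD,HI}. For
Theorem~\ref{thm:asymp} we follow Hutn\'ik's route. The series and its Abel
summation come from \cite{HII}, and the complex expansion from \cite{HI}. We
reprove both, and our contribution there is only a shorter estimate of the
series.

Apart from classical facts on special functions, we quote four published
results: the bidiagonal model, the Marchenko--Pastur law, the one-point
density \eqref{eq:density}, and the recurrence \eqref{eq:Qrec}.

\subsection{Organization}
Section~\ref{sec:tools} contains the bidiagonal argument and the identities.
Theorems~\ref{thm:square}--\ref{thm:shape} are deduced in
Section~\ref{sec:finite}. The asymptotics occupy Section~\ref{sec:asymp}.

\section{Shape derivatives and endpoint identities}\label{sec:tools}

We write $c_\nu:=\E\chi_\nu=\sqrt2\,\Gamma(\frac{\nu+1}2)/\Gamma(\frac\nu2)$,
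so that
\[
 c_\nu c_{\nu+1}=\nu,\qquad \nu c_{\nu+2}=(\nu+1)c_\nu,\qquad
 c_\nu\sim\sqrt\nu .
\]
With $\delta^2f_j:=f_{j+1}-2f_j+f_{j-1}$, any two sequences with $f_0=g_0=0$
satisfy the telescoping identity
\begin{equation}\label{eq:green}
 f_{N+1}g_N-f_Ng_{N+1}=\sum_{j=1}^N(g_j\,\delta^2f_j-f_j\,\delta^2g_j).
\end{equation}
Integrals in $x$ are over $(0,\infty)$.

\subsection{The bidiagonal model}
Given nonnegative numbers $a_i,b_i$ for $i\ge1$, let $B_N$ be the bidiagonal
matrix with diagonal $a_1,\dots,a_N$ and superdiagonal $b_1,\dots,b_{N-1}$.
Put $b_0=0$.

\begin{lemma}[Two monotone functions]\label{lem:bidiag}
As functions of each diagonal entry,
\begin{enumerate}
\item[(i)] $\|B_{N+1}\|_*-\|B_N\|_*-a_{N+1}$ is nonincreasing;
\item[(ii)] $\|B_N\|_*-\sum_{i=1}^N\sqrt{a_i^2+(b_{i-1}+b_i)^2}$ is
nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\int_0^\infty\log(1+s^2/t^2)\dd t=\pi s$ for $s\ge0$, every real
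matrix satisfies
\begin{equation}\label{eq:coulson}
 \|B\|_*=\frac1\pi\int_0^\infty\log\det(I+t^{-2}BB^T)\dd t.
\end{equation}
Put $y_{2i-1}=a_i^2/t^2$ and $y_{2i}=b_i^2/t^2$. Let $Z_r$ be the sum of
$\prod_{j\in F}y_j$ over all $F\subseteq\{1,\dots,r\}$ without two
consecutive elements. By the Cauchy--Binet formula, the determinant for
$B_N$ is $Z_{2N-1}$.

(i) For the entry $a_{N+1}$ this is the triangle inequality. The ratios
$z_r=Z_r/Z_{r-1}$ obey $z_r=1+y_r/z_{r-1}$ with $z_0=1$. By induction,
$z_{2N-1}$ is nondecreasing in $y_1,y_3,\dots,y_{2N-1}$. Hence
\[
 Z_{2N+1}/Z_{2N-1}=1+y_{2N+1}+y_{2N}/z_{2N-1}
\]
is nonincreasing in $a_1,\dots,a_N$, and \eqref{eq:coulson} applies.

(ii) Fix $r=2i-1$ and write $Z_{2N-1}=A+y_rA'$. Here $A$ is the sum over the
sets avoiding $r$, and $A'$ is the sum over those avoiding $r-1,r,r+1$.
Then $A\le PA'$ with $P=(1+y_{r-1})(1+y_{r+1})$, so $Z_{2N-1}/(P+y_r)$ is
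nondecreasing in $y_r$. The denominator is the determinant in
\eqref{eq:coulson} for
$\bigl(\begin{smallmatrix}b_{i-1}&a_i\\0&b_i\end{smallmatrix}\bigr)$, whose
trace norm is $\sqrt{a_i^2+(b_{i-1}+b_i)^2}$.
\end{proof}

Now take independent $a_i\sim\chi_{\lambda+i}$ and $b_i\sim\chi_i$. By
\cite[Theorem~3.4]{DE}, the eigenvalues of $B_NB_N^T$ have the law
\eqref{eq:LOE}, so $M_N=\E\|B_N\|_*$. It is clear from \eqref{eq:LOE} that
$M_N$ is smooth in $\lambda$.

\begin{proposition}[Shape derivatives]\label{prop:deriv}
For $N\ge1$ and $\lambda\ge0$,
\begin{equation}\label{eq:deriv}
 M_{N+1}'(\lambda)-M_N'(\lambda)\le\frac1{2\sqrt{N+\lambda+1/2}}
 \le\frac3{2N}M_N'(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu\ge1$, and let $\xi\ge0$ be integrable and independent of
$\chi_\nu$. The formula
$2\sqrt{\pi x}=\int_0^\infty(1-\e^{-tx})t^{-3/2}\dd t$ gives
\[
 \partial_\nu\E\sqrt{\chi_\nu^2+\xi}
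 =\frac1{2\sqrt\pi}\int_0^\infty\E[\e^{-t\xi}]\,(1+2t)^{-\nu/2}\,
 \frac{\log(1+2t)}{2t}\,\frac{\dd t}{\sqrt t}.
\]
The three factors are at least $\e^{-t\E\xi}$, $\e^{-\nu t}$ and
$(1+t)^{-1}\ge\e^{-t}$, respectively. Thus
\begin{equation}\label{eq:chi-lower}
 \partial_\nu\E\sqrt{\chi_\nu^2+\xi}\ge\frac1{2\sqrt{\nu+1+\E\xi}}.
\end{equation}
For $\xi=0$, substitute $1+2t=\e^{2s}$ and use $\sinh s\ge s$ to get
\begin{equation}\label{eq:chi-upper}
 \partial_\nu c_\nu=\frac1{2\sqrt\pi}\int_0^\infty
 \frac{s\,\e^{-(\nu-1/2)s}}{(\sinh s)^{3/2}}\dd s\le\frac1{2\sqrt{\nu-1/2}}.
\end{equation}

The $a_i$ increase stochastically with $\lambda$, and the $b_i$ do not depend
on it. The expectations of the two functions in Lemma~\ref{lem:bidiag} are
therefore monotone in $\lambda$. Part (i) and \eqref{eq:chi-upper} give the
first inequality in \eqref{eq:deriv}. Since $\E(b_{i-1}+b_i)^2=4i-3$,
part (ii) and \eqref{eq:chi-lower} give
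\[
 M_N'(\lambda)\ge\sum_{i=1}^N\frac1{2\sqrt{\lambda+5i-2}}.
\]
Put $z=i+\lambda+\frac12$ and $\theta=(i-1)/z\in[0,1)$. Then
$\lambda+5i-2\le(2+3\theta)z$ and
$(1-\theta/2)^2(2+3\theta)\le2+\theta-\theta^2\le\frac94$. Hence
\[
 \frac i{\sqrt z}-\frac{i-1}{\sqrt{z-1}}\le\frac{1-\theta/2}{\sqrt z}
 \le\frac3{2\sqrt{\lambda+5i-2}}.
\]
The left side telescopes, and summing over $i$ gives the second inequality.
\end{proof}

In particular, $\alpha_N'>0$. For integer $\lambda$, the empirical law of the
$x_i/N$ tends to the Marchenko--Pastur density
$(2\pi)^{-1}\sqrt{(4-x)/x}$ on $(0,4)$~\cite{MP}, whose half moment is
$\alpha_\infty$. The expected first moments $1+\lambda/N$ are bounded, so the
expected half moments converge. By monotonicity in $\lambda$,
\begin{equation}\label{eq:limit}
 \alpha_N(\lambda)\to\alpha_\infty
 \quad\text{uniformly for bounded real }\lambda\ge0.
\end{equation}

\subsection{The one-point density}
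Let $L_j=L_j^{(\lambda)}$ be the Laguerre polynomials, with $L_{-1}=0$. The
one-point density and the half moment of the complex ensemble are
\[
 K_N:=\sum_{j<N}\frac{j!}{\Gamma(j+\lambda+1)}x^\lambda\e^{-x}L_j^2,
 \qquad Q_N(\lambda):=\int\sqrt x\,K_N\dd x.
\]
By \cite[Theorem~4.4 and the remark following it]{CMOS},
\begin{equation}\label{eq:Qrec}
 \delta^2Q_N=\frac{3Q_N}{4N(N+\lambda)}\quad(N\ge1),\qquad Q_0=0.
\end{equation}

For the real ensemble put $w=x^{(\lambda-1)/2}\e^{-x/2}$, $\phi_0=1$, and
\[
 k_j:=2^{(1-\lambda)/2}\frac{\Gamma(\frac{j+1}2)}{\Gamma(\frac{j+\lambda}2)},
 \qquad \phi_j(x):=1-k_j\int_0^xwL_{j-1}\qquad(j\ge1).
\]
Then $k_jk_{j+1}=j!/\Gamma(j+\lambda)$ and $k_{j+2}/k_j=(j+1)/(j+\lambda)$.
Integrating the Laguerre relation
$2(xwL_j)'=w[(j+1)L_{j+1}-(j+\lambda)L_{j-1}]$ gives
\begin{equation}\label{eq:step}
 \phi_j-\phi_{j+2}=\frac{2k_{j+2}}{j+1}\,xwL_j\qquad(j\ge0).
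\end{equation}
Since $\phi_1(\infty)=-1$, it follows that $\phi_j(\infty)=(-1)^j$.

The classical formula for the one-point density $\rho_N$ of \eqref{eq:LOE},
normalized to have mass $N$, can be written in two ways:
\begin{equation}\label{eq:density}
 \rho_N=K_N-\tfrac12\phi_N'\phi_{N+1},\qquad
 \rho_{N+1}=K_N-\tfrac12\phi_{N+1}'\phi_N .
\end{equation}
The first form is \cite[Eq.~(16)]{LV}, where $\phi_{N+1}$ appears expanded by
\eqref{eq:step} down to $\phi_0$ or to the incomplete gamma term $\phi_1$.
The second is the first at size $N+1$, combined with \eqref{eq:step} for
$j=N$.

\subsection{Exact identities at shapes zero and one}
Abbreviate
\begin{gather*}
 S_N=M_N(0),\qquad \tS_N=S_N-c_N,\qquad R_N=M_N(1),\\
 U_N=Q_N(0),\qquad V_N=Q_N(1).
\end{gather*}
The two complex means are related by
\begin{equation}\label{eq:UV}
 V_N=2NU_{N+1}-2(N+1)U_N.
\end{equation}
Indeed, by \eqref{eq:Qrec} the right side has backward difference
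$3U_N/(2N)$. It therefore solves \eqref{eq:Qrec} with $\lambda=1$, and it has
the correct values $0$ and $\Gamma(5/2)$ at $N=0,1$.

\begin{proposition}[Endpoint identities]\label{prop:id}
For $N\ge1$,
\begin{align}
 2N(R_{N+1}-R_N)&=2R_N+\tS_{N+1},\label{eq:A}\\
 \tS_N+2R_N+\tS_{N+1}&=4U_N,\label{eq:B}\\
 NS_{N+2}-(N+1)S_N&=2V_N.\label{eq:C}
\end{align}
\end{proposition}

\begin{proof}
In this proof $L_j$ and $\phi_j$ refer to shape $0$, and $\psi_j$ denotes
$\phi_j$ at shape $1$. Put $\ell_j=\e^{-x/2}L_j$ and
$\Theta_j(x)=\int_0^x\ell_j$. Then $\phi_j'=-c_j\ell_{j-1}/\sqrt x$ and
$\psi_j'=\e^{-x/2}L_j'$. The rules $L_{j+1}'=L_j'-L_j$ and
$xL_j'=j(L_j-L_{j-1})$ give
\begin{equation}\label{eq:psi}
 \psi_j=\ell_j+\tfrac12\Theta_j,\qquad
 \psi_{j+1}=\ell_j-\tfrac12\Theta_j,\qquad
 x\psi_j'=j(\ell_j-\ell_{j-1}).
\end{equation}
In particular, $\Theta_j(\infty)=2(-1)^j$ and
$N(\Theta_{N-1}+\Theta_N)=-2x\psi_N'$. We express all the means through
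\[
 D=\int\sqrt x\,\psi_N'\ell_N\dd x,\quad
 I=\int\frac{\ell_N\Theta_N}{\sqrt x}\dd x,\quad
 J=\int\sqrt x\,\psi_N'\Theta_N\dd x.
\]
Since $\psi_j'=\psi_{j-1}'-\ell_{j-1}$, the function $K_N$ at shape $1$ equals
\[
 \sum_{j=1}^N\frac{x(\psi_j')^2}j=\sum_{j=1}^N(\ell_j-\ell_{j-1})\psi_j'
 =\ell_N\psi_N'+\sum_{j<N}\ell_j^2.
\]
Thus $D=V_N-U_N$.

Now integrate \eqref{eq:density} against $\sqrt x$. At shape $1$,
\eqref{eq:psi} and an integration by parts give
\begin{align*}
 R_N&=V_N-\tfrac12D+\tfrac14J,\\
 R_{N+1}-R_N&=\frac12\int\sqrt x\,(\ell_N^2-\ell_N'\Theta_N)\dd x
 =U_{N+1}-U_N+\tfrac14I.
\end{align*}
At shape $0$ we get $S_N=U_N+\frac12c_N\int\ell_{N-1}\phi_{N+1}$ and
$S_{N+1}=U_N+\frac12c_{N+1}\int\ell_N\phi_N$. Integration by parts produces
the boundary terms $c_N$ and $c_{N+1}$. As $c_Nc_{N+1}=N$, it leaves
\begin{align*}
 \tS_N&=U_N+\frac N2\int\frac{\Theta_{N-1}\ell_N}{\sqrt x}\dd x
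 =U_N-D-\frac N2I,\\
 \tS_{N+1}&=U_N+\frac N2\int\frac{\Theta_N\ell_{N-1}}{\sqrt x}\dd x
 =U_N+\frac N2I-\frac12J.
\end{align*}
Hence $2R_N+\tS_{N+1}=V_N+2U_N+NI/2$. By \eqref{eq:UV} this equals
$2N(R_{N+1}-R_N)$, which is \eqref{eq:A}. Adding $\tS_N$ gives \eqref{eq:B}.

Finally, take $N$ times \eqref{eq:B} at size $N+1$ and subtract $N+1$ times
\eqref{eq:B} at size $N$. The terms $R_N,R_{N+1},\tS_{N+1}$ cancel by
\eqref{eq:A}. Using \eqref{eq:UV} and $Nc_{N+2}=(N+1)c_N$, we obtain
\eqref{eq:C}.
\end{proof}

\section{Monotonicity in finite dimension}\label{sec:finite}

\subsection{The square case}
Put $\mu_N=S_N/c_N$ and $\tau_N=(N+1)c_N$, with $\tau_0=0$. Then
\eqref{eq:C} reads
\begin{equation}\label{eq:mu}
 \mu_{N+2}-\mu_N=2V_N/\tau_N.
\end{equation}
To study this ratio, we measure how far $\tau_N$ is from solving the
recurrence for $V_N$.

\begin{lemma}[A Wallis integral]\label{lem:wallis}
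The sequence
\[
 \eta_N:=\frac{3\tau_N}{4N(N+1)}-\delta^2\tau_N
 =\Bigl(2N+2+\frac3{4N}\Bigr)c_N-(2N+1)c_{N+1},\qquad N\ge1,
\]
is positive and decreasing.
\end{lemma}

\begin{proof}
We have $c_N=N\int_0^1t^N\dd m$, where
$\dd m=\sqrt{2/\pi}\,(1-t^2)^{-1/2}\dd t$. The function
$F(t)=t^{N+1}\sqrt{\frac{1-t}{1+t}}\,\bigl(2N+1-\frac1{1+t}\bigr)$ vanishes
at $0$ and $1$, and
\[
 \sqrt{1-t^2}\,F'(t)=(N+1)t^N\bigl(2N-(2N+1)t\bigr)+\frac{3t^{N+1}}{(1+t)^2}.
\]
Therefore $(2N+1)c_{N+1}-(2N+2)c_N=\int_0^13t^{N+1}(1+t)^{-2}\dd m$, and
\[
 \eta_N=\frac34\int_0^1t^N\Bigl(\frac{1-t}{1+t}\Bigr)^2\dd m.\qedhere
\]
\end{proof}

\begin{proposition}[Convexity]\label{prop:convex}
The differences $d_N:=\mu_{N+1}-\mu_N$ increase with $N\ge1$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:green} with $f=V$, using \eqref{eq:Qrec}. For $g_j=j(j+1)$
the summands are $-\frac54V_j<0$, so $v_j:=V_j/(j(j+1))$ decreases. For
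$g=\tau$, we get from \eqref{eq:mu} that
\[
 \varepsilon_N:=d_{N+2}-d_N
 =\frac{2\sum_{j=1}^NV_j\eta_j}{N(N+1)(N+2)}
 =\frac23\cdot\frac{\sum_{j=1}^Nj(j+1)\,v_j\eta_j}{\sum_{j=1}^Nj(j+1)}.
\]
The last fraction is a running weighted average of a positive decreasing
sequence. Hence $\varepsilon_N$ is positive and decreasing.

In particular, $d_N$ has a limit along each parity, and the average of the
two limits is $\lim\mu_N/N=\alpha_\infty$. To see that they coincide,
integrate the first inequality in \eqref{eq:deriv} over $[0,1]$ and use
\eqref{eq:A} and \eqref{eq:limit}:
\[
 S_{N+1}-S_N\ge R_{N+1}-R_N-\frac1{2\sqrt N}
 =\bigl(\tfrac32\alpha_\infty+o(1)\bigr)\sqrt N.
\]
Together with \eqref{eq:chi-upper}, this gives
\[
 c_{N+1}d_N=S_{N+1}-S_N-\mu_N(c_{N+1}-c_N)\ge(\alpha_\infty+o(1))\sqrt N.
\]
Neither limit is below $\alpha_\infty$, so both equal $\alpha_\infty$. Thus
$d_N=\alpha_\infty-\sum_{j\ge0}\varepsilon_{N+2j}$, which increases with $N$.
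\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
We have $\mu_1=1$, $R_1=c_2$ and $U_1=\sqrt\pi/2$, so \eqref{eq:B} gives
$\mu_2=2\sqrt2-1$. Hence $1/d_1=1+\gamma$ with $2\gamma=\sqrt2-1<0.415$. By
convexity, $\mu_N=1+\sum_{j<N}d_j\le(N+\gamma)d_N$, and therefore
\[
 \Bigl(\frac{(N+1)\mu_N}{N\mu_{N+1}}\Bigr)^2
 \le\Bigl(1+\frac\gamma{N(N+1+\gamma)}\Bigr)^2\le1+\frac{2\gamma}{N(N+1)}.
\]
Put $P=8N^2+24N+19\ge51$. Since $c_{N+1}c_{N+2}=N+1$, the inequality
$\eta_{N+1}>0$ says that $c_{N+1}^2>N+\frac12+(N+\frac52)/P$. Squaring gives
\[
 c_{N+1}^4>N(N+1)+\frac12-\frac9{4P}>N(N+1)+0.455.
\]
Consequently,
\begin{align*}
 \Bigl(\frac{\alpha_{N+1}(0)}{\alpha_N(0)}\Bigr)^2
 &=\Bigl(\frac{N\mu_{N+1}}{(N+1)\mu_N}\Bigr)^2\frac{c_{N+1}^4}{N(N+1)}
 >\frac{N(N+1)+0.455}{N(N+1)+0.415}\\
 &\ge1+\frac{0.04}{2.415N^2}>\Bigl(1+\frac1{125N^2}\Bigr)^2.
\end{align*}
So $\alpha_N(0)\ge\alpha_1(0)=\sqrt{2/\pi}>125/160$, and the increment
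exceeds $1/(160N^2)$. The limit is given by \eqref{eq:limit}.
\end{proof}

\subsection{The rectangular case}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Split a square Gaussian matrix of size $N+1$ into its first $N$ rows and its
last row. The triangle inequality gives $S_{N+1}\le R_N+c_{N+1}$, so
\eqref{eq:A} yields $2N(R_{N+1}-R_N)\le3R_N$. Thus
$M_{N+1}-(1+\frac3{2N})M_N$ is nonpositive at $\lambda=1$. By
\eqref{eq:deriv} it remains so for all $\lambda\ge1$. The last assertion
follows from $1+\frac3{2N}<(1+\frac1N)^{3/2}$ and \eqref{eq:limit}.
\end{proof}

\subsection{Monotonicity of the decrement}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By \eqref{eq:deriv}, $M_N'>0$ and
\[
 M_{N+1}'\le\Bigl(1+\frac3{2N}\Bigr)M_N'<\Bigl(1+\frac1N\Bigr)^{3/2}M_N'.
\]
Dividing by $(N+1)^{3/2}$ gives $\alpha_{N+1}'<\alpha_N'$.
\end{proof}

\section{Asymptotics of the transition}\label{sec:asymp}

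In this section $n=N+\lambda$, and all estimates as $N\to\infty$ are uniform
for bounded $\lambda$.

\subsection{The difference between the real and complex means}
Write $\sqrt{1-z}=\sum_{t\ge0}\sigma_tz^t$, so that
\begin{equation}\label{eq:sigma}
 \sigma_t=-\frac{1+O(1/t)}{2\sqrt\pi\,t^{3/2}}\qquad(t\ge1).
\end{equation}
Define
\[
 q_u=\prod_{i=0}^{u-1}\frac{N+2i}{n+1+2i},\qquad
 p_t=\prod_{i=1}^t\frac{N-i}{n+\frac12-i}\quad(0\le t<N),
\]
and $p_t=0$ for $t\ge N$. The next formula is the diagonal series of
\cite{HII}.

\begin{lemma}[Hutn\'ik's series]\label{lem:series}
For $N\ge1$ and $\lambda\ge0$,
\[
 Q_N-M_N=\frac{\Gamma(n+\frac12)}{\Gamma(n)}\,Y_N,\qquad
 Y_N:=-\sum_{u\ge1}\sum_{t\ge0}q_up_t\,\sigma_t\sigma_{t+2u}.
\]
\end{lemma}

\begin{proof}
Fix $N$ and put $T_j=\frac12\int\sqrt x\,\phi_N'\phi_j\dd x$. By
\eqref{eq:density}, $Q_N-M_N=T_{N+1}$. Use \eqref{eq:step}, the connection
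formula $L_j^{(\lambda)}=\sum_{t\le j}\sigma_tL_{j-t}^{(\lambda+1/2)}$, and
orthogonality. For $j\ge N$ they give
\[
 T_j-T_{j+2}=-\frac{k_Nk_{j+2}}{j+1}\frac{\Gamma(n+\frac12)}{(N-1)!}
 \sum_{t\ge0}p_t\,\sigma_t\sigma_{t+j-N+1}.
\]
For $j=N-1+2u$ we have $k_Nk_{j+2}/(j+1)=q_u(N-1)!/\Gamma(n)$. The lemma
thus follows by telescoping, once we know that $T_j\to0$.

Put $\omega=(\lambda+1)/2$, so that $1/k_j\sim j^{\omega-1}$. The differences
above are summable, so $T_j=A+(-1)^{j-1}B+o(1)$ for some $A,B$. For
$-1<z<1$, the generating function
$\sum_jL_jz^j=(1-z)^{-2\omega}\e^{-xz/(1-z)}$ gives
\[
 (1-z^2)^\omega\sum_{j\ge1}\frac{\phi_j(x)}{k_j}z^{j-1}
 =(1-z^2)^\omega\sum_{j\ge1}\frac{z^{j-1}}{k_j}-\int_0^{x(1+z)/(1-z)}w.
\]
Both terms on the right are bounded. Both tend to $2^\omega\Gamma(\omega)$ as
$z\to1$, and both tend to $0$ as $z\to-1$. Integrate against
$\frac12\sqrt x\,\phi_N'$. This may be done termwise, by the classical bound
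$|L_j(x)|\le\binom{j+\lambda}j\e^{x/2}$. Dominated convergence shows that
$(1-z^2)^\omega\sum_jT_jz^{j-1}/k_j\to0$ as $z\to\pm1$. These two limits are
also $2^\omega\Gamma(\omega)A$ and $2^\omega\Gamma(\omega)B$, so $A=B=0$.
\end{proof}

The weights in $Y_N$ have product form. This lets us reduce the double sum to
its two marginals.

\begin{lemma}[Expansion of the series]\label{lem:Y}
We have
\[
 Y_{N+1}-Y_N=\frac{\log N}{8\pi N^2}+O(N^{-2}),\qquad
 Y_N=\frac{2\lambda_*}\pi-\frac{\log N}{8\pi N}+O(N^{-1}).
\]
\end{lemma}

\begin{proof}
The Fourier coefficients of $|1-\e^{\mathrm i\theta}|$ and
\eqref{eq:sigma} give, respectively,
\[
 \varkappa_u:=-\sum_{t\ge0}\sigma_t\sigma_{t+2u}=\frac1{\pi(4u^2-\frac14)},
 \qquad
 \beta_t:=\sum_{u\ge1}\sigma_t\sigma_{t+2u}=\frac{1+O(1/t)}{4\pi t^2}.
\]
Since $pq=q-(1-p)+(1-p)(1-q)$,
\begin{equation}\label{eq:split}
 Y_N=\sum_{u\ge1}q_u\varkappa_u+\sum_{t\ge1}(1-p_t)\beta_t
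 -\sum_{t,u\ge1}(1-p_t)(1-q_u)\sigma_t\sigma_{t+2u}.
\end{equation}
Mark values at size $N+1$ by a superscript $+$. The definitions give
\[
 \frac{q_u^+}{q_u}=\prod_{i=0}^{u-1}\Bigl(1+\frac{\lambda+1}{(N+2i)(n+2+2i)}\Bigr),
 \qquad
 \frac{p_t^+}{p_t}=1+\frac{(\lambda+\frac12)t}{(N-t)(n+\frac12)},
\]
the latter for $t<N$. Hence, for $(z,a)=(q,\lambda+1)$ and for
$(z,a)=(p,\lambda+\frac12)$,
\begin{gather*}
 1-z_j=O\bigl(\min(1,j/N)\bigr),\qquad
 z_j^+-z_j=\frac{aj}{N^2}+O\Bigl(\frac{j^2}{N^3}\Bigr)\quad(j\le N/2),\\
 \sum_{j>N/2}|z_j^+-z_j|\,j^{-3/2}=O(N^{-3/2}).
\end{gather*}
The last bound holds for $q$ because $q_u^+/q_u=1+O(1/N)$ uniformly in $u$.
It holds for $p$ because $0\le p_t^+-p_t\le p_{t-1}-p_t$, which telescopes.

When $N$ increases by one, the first two sums in \eqref{eq:split} therefore
change in total by
\[
 \frac{(\lambda+1)-(\lambda+\frac12)}{4\pi}\frac{\log N}{N^2}+O(N^{-2}).
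\]
The third changes by $O(N^{-2})$, since
$\sigma_t\sigma_{t+2u}=O(t^{-3/2}u^{-3/2})$ and
\[
 \sum_j(1-z_j)j^{-3/2}=O(N^{-1/2}),\qquad
 \sum_j|z_j^+-z_j|\,j^{-3/2}=O(N^{-3/2}).
\]
This proves the first claim. By dominated convergence,
\[
 Y_N\to\sum_{u\ge1}\varkappa_u
 =\frac2\pi\sum_{u\ge1}\Bigl(\frac1{4u-1}-\frac1{4u+1}\Bigr)
 =\frac{2\lambda_*}\pi,
\]
and summing the first claim gives the second.
\end{proof}

\subsection{From the series to the crossings}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Put $C_N=N^{-3/2}Q_N$ and $g_N=N^{-3/2}\Gamma(n+\frac12)/\Gamma(n)$. Then
\[
 \alpha_N=C_N-g_NY_N,\qquad g_N=\frac1N+O(N^{-2}),\qquad
 \frac{g_{N+1}}{g_N}=1-\frac1N+O(N^{-2}).
\]
In particular, $C_N\to\alpha_\infty$ uniformly. Apply \eqref{eq:green} to the
sequences $j^{3/2}$ and $Q_j$, and use \eqref{eq:Qrec}:
\[
 [N(N+1)]^{3/2}(C_N-C_{N+1})
 =\sum_{j=1}^NC_j\Bigl(\frac{3\lambda j}{4(j+\lambda)}+\frac3{64j}+O(j^{-3})\Bigr).
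\]
The right side is $O(N)$, so $C_j=\alpha_\infty+O(1/j)$. Inserting this and
summing again gives
$C_j=\alpha_\infty(1+\frac{3\lambda}{4j})+O(j^{-3/2})$. The summand is
therefore $\frac{2\lambda}\pi+\frac{1-4\lambda^2}{8\pi j}+O(j^{-3/2})$, and
\[
 C_N-C_{N+1}=\frac{2\lambda}{\pi N^2}
 +\frac{1-4\lambda^2}{8\pi}\frac{\log N}{N^3}+O(N^{-3}).
\]
Substituting this and Lemma~\ref{lem:Y} into
\[
 \Delta_N=C_N-C_{N+1}-(g_N-g_{N+1})Y_N+g_{N+1}(Y_{N+1}-Y_N)
\]
proves \eqref{eq:dec}. Summing \eqref{eq:dec} from $N$ to infinity proves
\eqref{eq:lev}. The signs at $\lambda=\lambda_*$ follow from
$3-4\lambda_*^2>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cross}]
By Theorems~\ref{thm:square} and~\ref{thm:rect}, both functions are negative
at $0$ and positive at $1$. Both have positive derivative on $[0,\infty)$, by
Theorem~\ref{thm:shape} and Proposition~\ref{prop:deriv}. At
$\lambda=\lambda_N^{\rm dec}$, formula \eqref{eq:dec} gives
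\[
 \lambda-\lambda_*=-\frac{3-4\lambda^2}{16}\frac{\log N}N+O(N^{-1}).
\]
Thus $\lambda^2=\lambda_*^2+O(N^{-1}\log N)$, and we may replace $\lambda$ by
$\lambda_*$ on the right. For $\lambda_N^{\rm lev}$, formula \eqref{eq:lev}
gives the same equation with $32$ in place of $16$.
\end{proof}

\section{Conclusion}

The existence and uniqueness of the transition rest on two facts.
Proposition~\ref{prop:deriv} controls the whole dependence on the shape and
uses no orthogonal polynomials. Proposition~\ref{prop:id} is an exact
computation, needed only at shapes $0$ and $1$. The series for the difference
between the real and complex means is required only to locate the transition
for large $N$.

\begin{thebibliography}{99}

\bibitem{AP} L. D. Abreu and P. Patil,
\emph{Non-asymptotic bounds for the average singular value of a complex
Gaussian matrix}, arXiv:2609.07802 (2026).

\bibitem{BKS} A. S. Bandeira, C. Kennedy and A. Singer,
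\emph{Approximating the little Grothendieck problem over the orthogonal and
unitary groups}, Math. Program. \textbf{160} (2016), 433--475.

\bibitem{BD} J. Baslingker and B. Dan,
\emph{On the monotonicity of average singular values of complex Gaussian
random matrices}, arXiv:2608.27532 (2026).

\bibitem{Coulson} C. A. Coulson,
\emph{On the calculation of the energy in unsaturated hydrocarbon molecules},
Proc. Cambridge Philos. Soc. \textbf{36} (1940), 201--203.

\bibitem{CMOS} F. D. Cunden, F. Mezzadri, N. O'Connell and N. Simm,
\emph{Moments of random matrices and hypergeometric orthogonal polynomials},
Comm. Math. Phys. \textbf{369} (2019), 1091--1145.

\bibitem{DE} I. Dumitriu and A. Edelman,
\emph{Matrix models for beta ensembles},
J. Math. Phys. \textbf{43} (2002), 5830--5847.

\bibitem{Gutman} I. Gutman,
\emph{Acyclic systems with extremal H\"uckel $\pi$-electron energy},
Theor. Chim. Acta \textbf{45} (1977), 79--87.

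\bibitem{HL} O. J. Heilmann and E. H. Lieb,
\emph{Theory of monomer-dimer systems},
Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem{HI} O. Hutn\'ik,
\emph{Dimension monotonicity in Laguerre ensembles I: Fractional moments and
shape transitions in the unitary case}, arXiv:2608.12147 (2026).

\bibitem{HII} O. Hutn\'ik,
\emph{Dimension monotonicity in Laguerre ensembles II: Average singular values
and the rectangularity transition in the orthogonal case},
arXiv:2608.12151 (2026).

\bibitem{LV} G. Livan and P. Vivo,
\emph{Moments of Wishart--Laguerre and Jacobi ensembles of random matrices:
application to the quantum transport problem in chaotic cavities},
Acta Phys. Polon. B \textbf{42} (2011), 1081--1104; arXiv:1103.2638.

\bibitem{MP} V. A. Marchenko and L. A. Pastur,
\emph{Distribution of eigenvalues for some sets of random matrices},
Math. USSR-Sb. \textbf{1} (1967), 457--483.

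\end{thebibliography}
\end{document}
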